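# Uniqueness of non constant mean curvature solutions of the Einstein constraint equations for arbitrary TT-tensors on an asymptotically hyperbolic manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that on an asymptotically hyperbolic manifold the equations of the conformal method have exactly one solution for every TT-tensor, provided the mean curvature $\tau$ is positive and $|d\tau/\tau|$ is less than a constant depending only on the metric. Earlier results gave either existence without uniqueness, or uniqueness under a bound on $d\tau$ depending on the TT-tensor. The proof rests on a weighted $L^1$-estimate for the linearized system, which is uniform because the weight is built from the solution. The same result holds on closed manifolds with negative Yamabe invariant and no conformal Killing fields.

## 1. Introduction

Initial data for the vacuum Einstein equations consist of a Riemannian manifold $(M,\hat g)$ and a symmetric 2-tensor $\hat K$ satisfying the constraint equations
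$$\mathrm{Scal}_{\hat g}+(\operatorname{tr}_{\hat g}\hat K)^2-|\hat K|_{\hat g}^2=0,\qquad \operatorname{div}_{\hat g}\hat K-d\operatorname{tr}_{\hat g}\hat K=0. \tag{1.1}$$
The conformal method aims at parametrizing their solutions by a metric $g$, a mean curvature $\tau$ and a TT-tensor $\sigma_0$. This goal is reached when the mean curvature is constant (CMC), see [Is] and [AC]. Far from that case, uniqueness can fail [Ma2, Ng].

For non constant $\tau$ there are two kinds of results. The first kind gives existence and uniqueness by a contraction argument when $d\tau$ is small. It is due to Isenberg and Moncrief [IM] and to Allen, Clausen and Isenberg [ACI] on closed manifolds. On asymptotically hyperbolic manifolds it is due to Isenberg and Park [IP] and to Gicquaud and Sakovich [GS, Theorem 3.13]. In all these theorems the admissible size of $d\tau$ depends on $\sigma_0$. So, for a fixed non constant $\tau$, they do not cover all TT-tensors.

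The second kind uses the limit equation of Dahl, Gicquaud and Humbert [DGH]. The main theorem of [GS] concerns an asymptotically hyperbolic metric of constant scalar curvature and a positive $\tau$. It states that if
$$\Delta_L\psi=\lambda\sqrt{\tfrac{n-1}{n}}\,|L\psi|\,\frac{d\tau}{\tau} \tag{1.2}$$
has no non-zero solution in $W^{1,2}$ for any $\lambda\in(0,1]$, then for every $\sigma_0$ the set of solutions is non-empty and compact. The hypothesis involves only $g$ and $\tau$, and it holds when $\|d\tau/\tau\|_{L^\infty}$ is small. The number of solutions is left undetermined.

More recently, Gicquaud [Gi2] and Coudray and Gicquaud [CG] proved uniqueness for small TT-tensors on closed manifolds with positive Yamabe invariant, among solutions of small volume. Castillon and Nguyen [CN] treated radial data. To our knowledge, no uniqueness theorem for non constant $\tau$ covers all TT-tensors.

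We prove such a theorem here (Theorem 2.2). If $\|d\tau/\tau\|_{L^\infty}$ is below a constant depending only on $g$, the compact set of [GS] is a single point for every $\sigma_0$, and no assumption on the scalar curvature is needed. The solution is analytic in $\sigma_0$, and its volume form is globally Lipschitz in $\sigma_0$. Theorem 7.1 gives the corresponding improvement of [IM].

The tools come from potential theory. We use trace inequalities and exponential integrability of potentials in the spirit of [AH, MV, FV], and the Keller–Osserman bound [Ke, Os].

Section 2 fixes notation and states the main result. Section 3 contains a priori estimates. The weight is constructed in Section 4 and applied to the linearized system in Section 5. The proof is completed in Section 6, and Section 7 treats closed manifolds. Appendix A proves a pointwise estimate for the vector Laplacian.

## 2. Preliminaries

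### 2.1. The conformal method

Let $n=\dim M\ge3$ and set
$$N=\frac{2n}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad b=n(n-1).$$
For a 1-form $\psi$, put $(L\psi)_{ij}=\nabla_i\psi_j+\nabla_j\psi_i-\frac2n(\operatorname{div}\psi)g_{ij}$ and $\Delta_L\psi=\operatorname{div}L\psi$. A TT-tensor is a symmetric 2-tensor with vanishing trace and divergence. Given $g$, $\tau$ and a TT-tensor $\sigma_0$, one looks for $\phi>0$ and $\psi$ such that, with $\sigma=\sigma_0+L\psi$,
$$-a\Delta\phi+\mathrm{Scal}\,\phi+b\tau^2\phi^{N-1}=|\sigma|^2\phi^{-N-1}, \tag{2.1}$$
$$\Delta_L\psi=(n-1)\phi^N d\tau. \tag{2.2}$$
Then $\hat g=\phi^{N-2}g$ and $\hat K=\tau\hat g+\phi^{-2}\sigma$ solve (1.1).

### 2.2. Asymptotically hyperbolic manifolds and weighted spaces

We follow the conventions of [Le] and [GS]. The manifold $M$ is the connected interior of a compact manifold with boundary, and $\rho$ is a smooth defining function. We assume that $\rho^2g$ extends to a $C^{l,\beta}$ metric, $l\ge2$, for which $|d\rho|=1$ on the boundary. In Möbius charts, $g$ is uniformly equivalent to the Euclidean metric and uniformly bounded in $C^2$.

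The norm of $X^{k,p}_\delta$ is the supremum over $x$ of $\rho(x)^{-\delta}$ times the $W^{k,p}$-norm in the Möbius chart centered at $x$. The spaces $C^k_\delta$ are defined similarly. We write $X^{2,p}_+$ for the set of functions in $X_0^{2,p}$ with positive infimum. For $p>n$ we use the following facts.

- **(F1)** For $\delta\in(-1,n)$, the operators $\Delta_L$ and $-\Delta+n$ are isomorphisms $X^{2,p}_\delta\to X^{0,p}_\delta$ [GS, Proposition 3.2, Theorem A.1 and Section 5].
- **(F2)** $X^{k+1,p}_\delta$ embeds in $C^k_\delta$, and compactly in $C^k_{\delta'}$ if $\delta'<\delta$ [GS, Proposition 2.3].
- **(F3)** There is a unique $\phi_*\in X^{2,p}_+$ tending to $1$ at infinity with $-a\Delta\phi_*+\mathrm{Scal}\,\phi_*+b\phi_*^{N-1}=0$ [Gi1], [GS, Section 3.2]. If $\mathrm{Scal}=-b$, then $\phi_*=1$.
- **(F4)** Let $\tau\in X^{1,p}_0$ be positive and tend to $1$. For every $\sigma\in L^\infty$, equation (2.1) has a unique solution $\phi\in X^{2,p}_+$, and $\sigma\mapsto\phi$ is continuous in the $L^\infty$-norms [GS, Proposition 3.6].

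We let $d$ be the Riemannian distance multiplied by a constant $\ge 1$, chosen so that every $d$-ball $B(x,100)$ lies in a Möbius chart. All balls refer to $d$. Local elliptic theory (Harnack inequalities [GT, Chapter 8], Green function bounds [LSW]) applies on them with uniform constants. Integrals are taken against $d\mu=d\mu_g$ unless stated otherwise.

**Lemma 2.1** (Maximum principle). *Let $\mathcal D$ be $\Delta$ plus a bounded first order term, let $c>0$, and let $\Omega\subset M$ be open. Suppose that $u\in C^0(\overline\Omega)\cap W^{2,p}_{loc}(\Omega)$ is bounded above, that $u\le0$ on $\partial\Omega$, and that $-\mathcal Du+cu\le0$ where $u>0$. Then $u\le0$.*

*Proof.* Since $|d\rho|+|\Delta\rho|\le C\rho$, for small $\gamma>0$ we have
$$(-\mathcal D+c)\rho^{\pm\gamma}\ge\tfrac c2\rho^{\pm\gamma}. \tag{2.3}$$
For $s>0$ the set $\{u>s\rho^{-\gamma}\}$ is relatively compact, hence empty by the weak maximum principle. Let $s\to0$. ∎

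### 2.3. Statement of the main result

**Theorem 2.2.** *Let $(M,g)$ be a $C^{l,\beta}$-asymptotically hyperbolic manifold, with $n\ge3$ and $l\ge2$. There are constants $\epsilon_0,C>0$, depending only on $(M,g)$, with the following property. Let $p\in(n,\infty)$ and $\delta\in(0,n)$, and let $\tau>0$ satisfy*
$$\tau-1\in X^{1,p}_\delta,\qquad \|d\tau/\tau\|_{L^\infty}\le\epsilon_0.$$
*Then, for every TT-tensor $\sigma_0\in X^{1,p}_\delta$, the system (2.1)–(2.2) has exactly one solution $(\phi,\psi)\in X^{2,p}_+\times X^{2,p}_\delta$. Furthermore:*

- *$\phi-\phi_*\in X^{2,p}_\delta$, and the map $\sigma_0\mapsto(\phi,\psi)\in X^{2,p}_+\times X^{2,p}_\delta$ is real analytic.*
- *If $\phi_1,\phi_2$ correspond to TT-tensors $\sigma_1,\sigma_2$ with $|\sigma_1-\sigma_2|=O(\rho^s)$ for some $s>n-1$, then*
$$\int_M\tau^2\,|\phi_1^N-\phi_2^N|\le C\int_M\|\tau(\sigma_1-\sigma_2)\|_{L^2(B(x,1))}\,d\mu(x). \tag{2.4}$$

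**Remarks 2.3.**

1. Every trace-free tensor in $X^{1,p}_\delta$ is uniquely of the form $\sigma_0+L\psi$ [GS, Corollary 3.3]. So $\sigma_0\mapsto(\hat g,\hat K)$ is a bijection onto the vacuum data of this regularity with conformal class $[g]$ and mean curvature $\tau$.
2. The ratio $\sup\tau/\inf\tau$ is not restricted. For instance, $\tau=\exp\big(\epsilon_0(R-\mathrm{dist}_g(x_0,\cdot))_+\big)$ is allowed for every $R$.
3. The constant $\epsilon_0$ is not explicit, and our hypothesis is stronger than the absence of solutions of (1.2). We do not claim uniqueness under the latter condition alone.

Here is the strategy. It is enough to show that all solutions are non-degenerate, because their number is then unchanged when the coupling is switched off. Estimating the linearized system in $L^\infty$ loses powers of $\sup\phi/\inf\phi$, which is unbounded as $\sigma_0$ varies. We estimate the variation of the density $\phi^N$ in $L^1$ instead.

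The coupling then involves $F=|\sigma|/(\sqrt b\,\tau\phi^N)$, and an unweighted estimate would require a bound on the first order potential $A\approx\int d^{1-n}F$. The Lichnerowicz equation only bounds $\int d^{2-n}F^2$, which is not enough. We therefore use the weight $H=e^{\alpha A}$. The main step is to show that the linearized Lichnerowicz equation respects this weight.

## 3. A priori estimates

From now on, $C$, $c$ and the constants implied by $\lesssim$ and $\approx$ depend only on $(M,g)$, unless stated otherwise. We set $\epsilon=\|d\tau/\tau\|_{L^\infty}$ and decrease $\epsilon_0$ finitely many times.

Take a partition of unity $(\chi_i)$, bounded in $C^2$ and subordinate to a uniformly locally finite cover by balls $B(x_i,1)$. Define $\log\tilde\tau=\sum_i\chi_i\log\tau(x_i)$. Then
$$|\log(\tilde\tau/\tau)|+|d\log\tilde\tau|+|\nabla^2\log\tilde\tau|\lesssim\epsilon. \tag{3.1}$$
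Also $\tau(x)\approx\tau(y)$ when $d(x,y)\le1$.

### 3.1. The vector equation

**Lemma 3.1.** *Let $k\in\{1,1-n\}$, and let $\psi\in X^{2,p}_0$ with $\Delta_L\psi$ bounded. Then*
$$\|\tau^{-k}(|\psi|+|\nabla\psi|)\|_{L^\infty}\lesssim\|\tau^{-k}\Delta_L\psi\|_{L^\infty}.$$

*Proof.* By local regularity, $Y=\tilde\tau^{-k}\psi$ belongs to $X^{2,2n}_0$. By (3.1), $|\Delta_LY-\tilde\tau^{-k}\Delta_L\psi|\lesssim\epsilon\|Y\|_{C^1_0}$. By (F1) and (F2), $\|Y\|_{C^1_0}\lesssim\|\Delta_LY\|_{L^\infty}$. The error term is absorbed when $\epsilon$ is small. ∎

**Lemma 3.2.** *Let $\xi\in X^{2,p}_s$ with $s>n-1$, and set $U=|\xi|+|\nabla\xi|$. Then*
$$\int_M\tau U\lesssim\int_M\tau|\Delta_L\xi|,\qquad U(x)\lesssim\int_{B(x,1)}\Big(d(x,\cdot)^{1-n}|\Delta_L\xi|+U\Big).$$

*Proof.* Since $s>n-1$, the 1-form $\xi$ and its first two derivatives are integrable. Solve $\Delta_LY=\tau\xi/|\xi|$ in $X^{2,p}_0$, with right-hand side $0$ where $\xi=0$. Lemma 3.1 gives $|Y|\lesssim\tau$, so
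$$\int\tau|\xi|=\int\langle Y,\Delta_L\xi\rangle\lesssim\int\tau|\Delta_L\xi|.$$
Multiplying inequality (A.1) of the appendix by $\tau$ and integrating gives
$$\int\tau U\lesssim r\int\tau(|\Delta_L\xi|+U)+r^{-1}\int\tau|\xi|.$$
A small fixed $r$ yields the first claim.

For the second, take $r=1/(n+1)$ and substitute (A.1) into itself $n$ times. Let $J$ be the operator with kernel $d^{1-n}\mathbf 1_{d<r}$. The kernels of $J,\dots,J^{n+1}$ are $\lesssim d^{1-n}\mathbf 1_{d<1}$. The kernel of $J^{n+1}$ is bounded, and so are all the kernels acting on $|\xi|$. ∎

### 3.2. The Lichnerowicz equation

Let $\phi\in X^{2,p}_+$ solve (2.1) with $\sigma\in C^0_\delta$. Define
$$\eta=\phi_*\tilde\tau^{-\frac{n-2}2},\qquad\theta=\frac\phi\eta,\qquad F=\frac{|\sigma|}{\sqrt b\,\tau\phi^N},\qquad\mathcal Du=\eta^{-2}\operatorname{div}(\eta^2du).$$
We have $|d\log\eta|\lesssim1$. The function $F$ is continuous and tends to $0$ at infinity. Equation (2.1) becomes
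$$-a\mathcal D\theta=\beta_0\theta+\beta_1(F^2-1)\theta^{N-1}, \tag{3.2}$$
where $\beta_0=a\Delta\eta/\eta-\mathrm{Scal}$ and $\beta_1=b\tau^2\eta^{N-2}$. By (F3) and (3.1), both $\beta_0$ and $\beta_1$ equal $b\phi_*^{N-2}+O(\epsilon)$. In particular $\beta_0\approx\beta_1\approx1$.

**Lemma 3.3** (Bounds). *We have*
$$\theta\ge\tfrac12,\qquad\beta_0\le\tfrac N2\beta_1\theta^{N-2},\qquad\sup\theta^N\lesssim1+\|\tau^{n-1}\sigma\|_{L^\infty}.$$

*Proof.* Define $m$ by $m^{N-2}=\inf(\beta_0/\beta_1)=1+O(\epsilon)$. Where $\theta<m$,
$$-a\mathcal D(m-\theta)\le\beta_1\theta(\theta^{N-2}-m^{N-2})\le-c'(m-\theta),$$
with $c'>0$ depending on $\inf\theta$. Lemma 2.1 gives $\theta\ge m$, and the first two claims follow.

Since $\tau\eta^N\approx\tau^{1-n}$, we have $F\lesssim\|\tau^{n-1}\sigma\|_{L^\infty}\theta^{-N}$. Let $\Lambda^N=C(1+\|\tau^{n-1}\sigma\|_{L^\infty})$ with $C$ large. Where $\theta>\Lambda$, equation (3.2) gives $-a\mathcal D\theta\le-\frac12\beta_1\theta^{N-1}$. Apply Lemma 2.1 to $\theta-\Lambda$. ∎

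The next lemma is qualitative, and its constants may depend on all the data.

**Lemma 3.4** (Decay).

1. *Let $\mathcal V$ be bounded and tend to $an$ at infinity. If $v\in X^{2,p}_0$ satisfies $-a\Delta v+\mathcal Vv=O(\rho^s)$ with $0<s<n$, then $v\in X^{2,p}_s$.*
2. *We have $\phi-\phi_*\in X^{2,p}_\delta$.*

*Proof.* (1) We have $(-a\Delta+\mathcal V)\rho^s=\big(a(s+1)(n-s)+o(1)\big)\rho^s$. Lemma 2.1, applied to $\pm v-C\rho^s$ near infinity, gives $v=O(\rho^s)$. Local elliptic estimates conclude.

(2) The function $y=\phi/\phi_*-1$ satisfies
$$-a\phi_*^{-2}\operatorname{div}(\phi_*^2dy)+b\phi_*^{N-2}\,\frac{(1+y)^{N-1}-(1+y)}{y}\,y=O(\rho^\delta).$$
The coefficient of $y$ has a positive lower bound. By (2.3) and Lemma 2.1, $y=O(\rho^\gamma)$ for some $\gamma>0$, so $\phi\to1$. Now $v=\phi-\phi_*$ satisfies an equation as in (1) with $s=\delta$, because $-b+(N-1)b=an$. ∎

For integers $j\ge0$ we set
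$$\ell_j=2^{-j(N-2)/2},\qquad\Omega_j=\{2^{j-1}\le\theta<2^j\},\qquad F_j=F\mathbf 1_{\Omega_j},\qquad F_{\ge j}=\sum_{i\ge j}F_i.$$
Thus $F_{\ge0}=F$, and only finitely many $\Omega_j$ are non-empty. The following estimate is independent of $\sigma$.

**Lemma 3.5.** *The function $\zeta_j=(\theta+2^j)^{2-N}$ satisfies*
$$0\le\zeta_j\le\ell_j^2,\qquad\mathcal D\zeta_j\ge cF_{\ge j}^2-C. \tag{3.3}$$
*Consequently, for all $y\in M$ and $r\le10$,*
$$\int_{B(y,r)}d(y,\cdot)^{2-n}F_{\ge j}^2\lesssim r^2+\ell_j^2,\qquad\int_{B(y,r)}F_{\ge j}\lesssim r^{n-1}(r+\ell_j). \tag{3.4}$$

*Proof.* Since $\zeta_j$ is a convex decreasing function of $\theta$, equation (3.2) gives
$$a\mathcal D\zeta_j\ge(N-2)\beta_1\Big(\frac{\theta}{\theta+2^j}\Big)^{N-1}(F^2-1).$$
This proves (3.3).

Integrate (3.3) against the Dirichlet Green function of $-\mathcal D$ on $B(y,2r)$ with pole $y$. This function is $\lesssim d(y,\cdot)^{2-n}$, and it is $\gtrsim d(y,\cdot)^{2-n}$ on $B(y,r)$. Its integral against $\mathcal D\zeta_j$ is at most $\sup\zeta_j$. This gives the first bound in (3.4). The second follows by the Cauchy–Schwarz inequality. ∎

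## 4. Construction of the weight

We keep the setting of Section 3.2. The linearization of (2.1), conjugated by $\eta$, is
$$P=-a\mathcal D+V,\qquad V=\beta_1\theta^{N-2}\big(N-1+(N+1)F^2\big)-\beta_0.$$
By Lemma 3.3 and (3.2),
$$V\ge c\,\theta^{N-2}\ge c_0>0,\qquad P\theta\ge(N-2)\beta_1\theta^{N-1}. \tag{4.1}$$
By exhaustion and Lemma 2.1, $P$ has an order preserving inverse on bounded functions. We define
$$Th=\theta^{-1}P^{-1}\big((N-2)\beta_1\theta^{N-1}h\big).$$
The operator $T$ is order preserving, and $T1\le1$ by (4.1).

**Proposition 4.1.** *There is a bounded continuous function $H\ge1$ such that, for all $x\in M$:*

- **(a)** $\displaystyle\int_{B(x,1)}(1+F^2)H^2\lesssim1$;
- **(b)** $\displaystyle\int_{B(x,1)}d(x,\cdot)^{1-n}FH\lesssim H(x)$;
- **(c)** $TH(x)\lesssim H(x)$.

The function $H$ depends on the solution, but the constants do not.

### 4.1. Truncated potentials

For a continuous function $R:M\to[0,1]$ and a bounded function $G\ge0$, set
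$$I_RG(y)=\int_M\big(d(y,z)^{1-n}-R(z)^{1-n}\big)_+G(z)\,d\mu(z).$$
The kernel is understood to vanish where $R(z)=0$. The function $I_RG$ is continuous. We write $I$ for $I_R$ when $R\equiv1$. We call $(G,R)$ *$j$-admissible* if $0\le G\le F_{\ge j}$ and $R\le\ell_j$.

**Lemma 4.2.** *There is $C_1=C_1(M,g)$ with the following property. If $(G,R)$ is $j$-admissible and $G$ vanishes on $B(y,d(y,y')/20)$, then*
$$I_RG(y)\le I_RG(y')+C_1\ell_j.$$

*Proof.* Put $D=d(y,y')$. Only points of $B(y,\ell_j)$ contribute to $I_RG(y)$. By (3.4), $\int_{B(y,r)}G\lesssim\ell_jr^{n-1}$ for $r\le2\ell_j$.

The points $z$ with $D/20\le d(y,z)\le2D$ therefore contribute $\lesssim\ell_j$. When $d(y,z)>2D$, the kernels at $y$ and $y'$ differ by $\lesssim D\,d(y,z)^{-n}$. Summing over dyadic annuli of radii $r\ge D$ bounds this difference by $C\sum_r\ell_jD/r\lesssim\ell_j$. ∎

**Lemma 4.3** (Exponential trace inequality). *Let $(G,R)$ be $j$-admissible. Let $\varpi\ge0$ satisfy $\varpi(y)\lesssim\varpi(z)$ whenever $d(y,z)<R(z)$. Let $\nu$ be a non-negative measure with*
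$$\sup_y\int_{B(y,2\ell_j)}d(y,\cdot)^{2-n}d\nu\le m^2.$$
*Then, for a constant $\alpha_0=\alpha_0(M,g)>0$,*
$$\int\varpi\,\big(e^{\alpha_0I_RG/\ell_j}-1\big)^2d\nu\lesssim\frac{m^2}{\ell_j^2}\int\varpi\,G^2d\mu.$$

*Proof.* Write $\ell=\ell_j$ and $k=d^{1-n}\mathbf 1_{d<\ell}$. Since $n\ge3$,
$$\int k(y,z)k(y',z)\,d\mu(z)\lesssim d(y,y')^{2-n}\mathbf 1_{d(y,y')<2\ell}.$$
By Schur's test, the kernel $k$ maps $L^2(\nu)$ to $L^2(\mu)$ with norm $\lesssim m$. Duality and the assumption on $\varpi$ give, for every $G'\ge0$,
$$\int\varpi\,(I_RG')^2d\nu\lesssim m^2\int\varpi\,G'^2d\mu. \tag{4.2}$$

Let $f=I_RG$ and $E_i=\{f>iK\ell\}$ for $i\ge0$, where $K>C_1$ will be fixed below. Let $y\in E_{i+1}$, and let $y'$ be a nearest point of $M\setminus E_i$. By Lemma 4.2,
$$I_R(G\mathbf 1_{M\setminus E_i})(y)\le iK\ell+C_1\ell.$$
This bound is trivial if $E_i=M$. Hence $I_R(G\mathbf 1_{E_i})>(K-C_1)\ell$ on $E_{i+1}$, and (4.2) yields
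$$\int_{E_{i+1}}\varpi\,d\nu\lesssim\frac{m^2}{(K-C_1)^2\ell^2}\int_{E_i}\varpi\,G^2d\mu. \tag{4.3}$$

By (3.4), inequality (4.3) applies to the measure $G^2d\mu$ with $m\lesssim\ell$. Fixing $K=K(M,g)$ large, we obtain $\int_{E_i}\varpi G^2\le e^{-i}\int\varpi G^2$. For the given measure $\nu$, (4.3) now gives
$$\int_{E_{i+1}}\varpi\,d\nu\lesssim m^2\ell^{-2}e^{-i}\int\varpi\,G^2.$$
Take $\alpha_0=1/(4K)$ and sum over the sets $E_i\setminus E_{i+1}$, $i\ge1$. On $M\setminus E_1$, use $e^{\alpha_0f/\ell}-1\lesssim f/\ell$ and (4.2). ∎

We define
$$A=IF,\qquad H=e^{\alpha A},$$
where $\alpha\in(0,\alpha_0]$ will be fixed in Section 4.3 in terms of $(M,g)$ only. Both functions are bounded because $F$ is.

### 4.2. Proof of (a) and (b)

On $B(x,1)$ we have $A=I(F\mathbf 1_{B(x,2)})$. Apply Lemma 4.3 with $j=0$, $\varpi=1$ and $d\nu=(1+F^2)\mathbf 1_{B(x,1)}d\mu$. By (3.4), both $m$ and the mass of $\nu$ are $\lesssim1$. This proves (a).

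For (b), let $r_i=2^{-i}$ and $S_i=B(x,r_i)\setminus B(x,r_{i+1})$ for $i\ge0$. Set
$$A_i=I(F\mathbf 1_{M\setminus B(x,4r_i)})(x),\qquad h_i=I(F\mathbf 1_{B(x,4r_i)}).$$
The numbers $A_i$ are non-decreasing and at most $A(x)$. By Lemma 4.2, $A\le A_i+C_1+h_i$ on $S_i$. Hence
$$\int_{S_i}d(x,\cdot)^{1-n}FH\lesssim e^{\alpha A_i}r_i^{1-n}\int_{S_i}F+H(x)\,r_i^{1-n}\int_{B(x,r_i)}F\,(e^{\alpha h_i}-1). \tag{4.4}$$

The first term is $\lesssim1$ for $i=0$. For $i\ge1$ we have $r_i^{1-n}\int_{S_i}F\lesssim A_{i+3}-A_{i+2}$, so this term is
$$\lesssim\alpha^{-1}\big(e^{\alpha A_{i+3}}-e^{\alpha A_{i+2}}\big).$$
The first terms therefore sum to $\lesssim H(x)$.

For the second term, apply Lemma 4.3 with $j=0$, $\varpi=1$ and $d\nu=\mathbf 1_{B(x,r_i)}d\mu$, for which $m\lesssim r_i$. It gives
$$\|e^{\alpha h_i}-1\|_{L^2(B(x,r_i))}\lesssim r_i\|F\|_{L^2(B(x,4r_i))}.$$
By the Cauchy–Schwarz inequality and (3.4), the second terms in (4.4) sum to
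$$\lesssim H(x)\sum_ir_i^{2-n}\int_{B(x,4r_i)}F^2\lesssim H(x)\int_{B(x,4)}d(x,\cdot)^{2-n}F^2\lesssim H(x).$$
This proves (b).

### 4.3. Proof of (c)

We first bound solutions of $Pw=0$ by the value of $\theta$ at a nearby point, even when $\theta$ is much larger in between.

**Lemma 4.4.** *Assume $\Omega_j\ne\emptyset$ and let $D=d(y,\Omega_j)$. If $0\le w\le\theta$ and $Pw=0$ on $B(y,D/2)$, then $w(y)\lesssim2^j$.*

*Proof.* If $D=0$, then $w(y)\le\theta(y)\le2^j$. Otherwise let $r=\min(D,1)$. From (4.1) and $w\le\theta$ we get
$$-a\mathcal Dw+cw^{N-1}\le0\quad\text{on }B(y,r/2).$$
The Keller–Osserman bound gives $w\le\Lambda:=Cr^{-2/(N-2)}$ on $B(y,r/4)$. It follows by comparison with a multiple of $\big(r'/(r'^2-|z|^2)\big)^{2/(N-2)}$ on coordinate balls $\{|z|<r'\}$, $r'\approx r$. If $D\ge1$, we are done.

Assume $r=D<1$. Both $\theta$ and the constant $\Lambda$ are supersolutions of $-a\mathcal Du+\beta_1u^{N-1}=0$. Hence so is $\bar\theta=\min(\theta,\Lambda)$, in the weak sense. Since $\Lambda^{N-2}\lesssim r^{-2}$,
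$$-a\mathcal D\bar\theta+Cr^{-2}\bar\theta\ge0.$$
Fix $q\in(1,\frac n{n-2})$. The ball $B(y,2r)$ meets $\Omega_j$, so the weak Harnack inequality gives
$$r^{-n/q}\|\bar\theta\|_{L^q(B(y,2r))}\lesssim\inf_{B(y,2r)}\bar\theta\le2^j.$$
On $B(y,r/4)$ we have $\mathcal Dw\ge0$ and $w\le\bar\theta$. The local maximum principle gives $w(y)\lesssim r^{-n/q}\|w\|_{L^q(B(y,r/4))}\lesssim2^j$. ∎

Now fix $x\in M$ and set
$$R(z)=\tfrac1{10}\min(1,d(x,z)),\qquad R_j=\min(R,\ell_j),\qquad f_j=I_{R_j}F_j.$$
The pair $(F_j,R_j)$ is $j$-admissible. Moreover $f_j(x)=0$, and $f_j\to0$ at infinity.

**Lemma 4.5.** *There is $C_2=C_2(M,g)$ such that $A(y)\le A(x)+C_2+\sum_jf_j(y)$ for all $y$.*

*Proof.* Let $y\neq x$ and $s=\frac1{20}\min(1,d(x,y))$. We have
$$I(F\mathbf 1_{M\setminus B(y,s)})(y)\le A(x)+C.$$
This follows from Lemma 4.2 if $d(x,y)\le1$, and from (3.4) otherwise.

For $z\in B(y,s)$ we have $R(z)\ge s$. Writing $d=d(y,z)$, it follows that
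$$d^{1-n}\le\big(d^{1-n}-R_j(z)^{1-n}\big)_++s^{1-n}+\max(d,\ell_j)^{1-n}.$$
Multiply by $F_j(z)$, integrate over $B(y,s)$ and sum over $j$. The first term contributes at most $\sum_jf_j(y)$. The second contributes $\lesssim1$ by (3.4).

For dyadic $r\le1$, let $j(r)$ be the least $j$ with $\ell_j\le r$. By (3.4), the third term contributes
$$\lesssim\sum_rr^{1-n}\int_{B(y,r)}F_{\ge j(r)}\lesssim\sum_rr\lesssim1.\qquad ∎$$

**Lemma 4.6.** *For $\lambda\ge\ell_j$,*
$$T\mathbf 1_{\{f_j>\lambda+C_1\ell_j\}}(x)\lesssim2^j\ell_j^{-2}e^{-\alpha_0\lambda/\ell_j}.$$

*Proof.* Let $E=\{f_j>\lambda+C_1\ell_j\}$, which we may assume non-empty. Let $w=\theta\,T\mathbf 1_E$. Then $0\le w\le\theta$, and $Pw=0$ almost everywhere outside $E$.

*Step 1: $w\lesssim2^j$ on $\{f_j\le\lambda\}$.* Let $f_j(y)\le\lambda$ and $D=d(y,\Omega_j)$. For $z\in B(y,D/2)$, the function $F_j$ vanishes on $B(z,d(z,y))$. Lemma 4.2 then gives $f_j(z)\le\lambda+C_1\ell_j$. So $B(y,D/2)$ does not meet $E$, and Lemma 4.4 applies.

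*Step 2: comparison with an equilibrium potential.* Let $P_0=-a\mathcal D+c_0$, and let $\Gamma$ be the kernel of $P_0^{-1}$ with respect to $\mu$. Choose a compact smooth domain $Z\subset\{f_j>\lambda/2\}$ whose interior contains $\{f_j\ge\lambda\}$. Note that $x\notin Z$.

Let $u$ equal $1$ on $Z$ and be the bounded solution of $P_0u=0$ outside $Z$. Then $0\le u\le1$, the distribution $\nu=P_0u$ is a non-negative measure on $Z$, and $u=\int\Gamma(\cdot,z)\,d\nu(z)$.

Outside $Z$ we have $P_0w\le Pw=0$, and $w\lesssim2^j$ on $\partial Z$ by Step 1. Lemma 2.1 gives
$$w(x)\lesssim2^ju(x). \tag{4.5}$$

*Step 3: estimate of $u(x)$.* We apply Lemma 4.3 to $(F_j,R_j)$, the measure $\nu$ and $\varpi=\Gamma(x,\cdot)$. Its hypotheses hold for the following reasons.

- We have $\Gamma\gtrsim d^{2-n}$ for $d\le2$, and $u\le1$. So $m\lesssim1$.
- The operator $P_0$ is symmetric for $\eta^2d\mu$, so $\varpi/\eta^2$ is a positive solution of $P_0(\varpi/\eta^2)=0$ away from $x$. Harnack's inequality gives $\varpi(y)\lesssim\varpi(z)$ when $d(y,z)<R(z)$.

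Moreover, (3.3) gives $P_0\zeta_0\le C-cF^2$. Since $\zeta_0\ge0$, this implies $\int\varpi F^2=P_0^{-1}(F^2)(x)\lesssim1$. As $f_j>\lambda/2$ on $Z$, we obtain
$$\big(e^{\alpha_0\lambda/(2\ell_j)}-1\big)^2u(x)\le\int\varpi\,\big(e^{\alpha_0f_j/\ell_j}-1\big)^2d\nu\lesssim\ell_j^{-2}.$$
Together with (4.5) and $\theta(x)\ge\frac12$, this proves the lemma. ∎

We can now prove (c). Let $c_1=(\sum_j\ell_j^{1/2})^{-1}$. If $A(y)>A(x)+C_2+\lambda$, then by Lemma 4.5 there is $j$ with $f_j(y)>\lambda_j:=c_1\lambda\ell_j^{1/2}$.

For $\lambda\ge\lambda_0(M,g)$ we have $\lambda_j\ge2(C_1+1)\ell_j$ for all $j$. Lemma 4.6, applied with $\lambda_j/2$, then gives
$$T\mathbf 1_{\{A>A(x)+C_2+\lambda\}}(x)\lesssim\sum_j2^j\ell_j^{-2}\exp\big(-\tfrac12\alpha_0c_1\lambda\,\ell_j^{-1/2}\big)\lesssim e^{-c_2\lambda},$$
where $c_2=c_2(M,g)>0$. We fix $\alpha=\min(\alpha_0,c_2/2)$. Pointwise,
$$H\lesssim H(x)\Big(1+\sum_{i\ge0}e^{\alpha i}\,\mathbf 1_{\{A>A(x)+C_2+\lambda_0+i\}}\Big),$$
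and the sum is finite. Applying $T$ at $x$ and using $T1\le1$ gives $TH(x)\lesssim H(x)$. This completes the proof of Proposition 4.1. ∎

## 5. The linearized system

For $t\in[0,1]$, let $(S_t)$ be the system formed by (2.1) and
$$\Delta_L\psi=t(n-1)\phi^Nd\tau.$$
Its linearization at a solution $(\phi,\psi)\in X^{2,p}_+\times X^{2,p}_\delta$, for a variation $\dot\sigma$ of $\sigma_0$, is
$$-a\Delta v+\mathcal Vv=2\phi^{-N-1}\langle\sigma,\dot\sigma+L\xi\rangle,\qquad\Delta_L\xi=t(n-1)N\phi^{N-1}v\,d\tau. \tag{5.1}$$
Here
$$\mathcal V=\mathrm{Scal}+(N-1)b\tau^2\phi^{N-2}+(N+1)|\sigma|^2\phi^{-N-2},$$
which tends to $an$ at infinity by Lemma 3.4.

**Proposition 5.1.** *Let $\dot\sigma=O(\rho^s)$ with $n-1<s<n$, and let $(v,\xi)\in X^{2,p}_0\times X^{2,p}_\delta$ solve (5.1). If $\epsilon_0$ is small enough in terms of $(M,g)$, then*
$$\int_M\tau^2\phi^{N-1}|v|\lesssim\int_M\|\tau\dot\sigma\|_{L^2(B(x,1))}\,d\mu(x).$$
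*In particular, $(v,\xi)=0$ if $\dot\sigma=0$.*

*Proof.* *Decay.* Suppose $\xi\in X^{2,p}_{s'}$ with $s'>0$, and let $s''=\min(s'+\delta,s)$. Then $v\in X^{2,p}_{s''}$ by Lemma 3.4, and $\xi\in X^{2,p}_{s''}$ by (F1). After finitely many steps, $v$ and $\xi$ belong to $X^{2,p}_s$. So the integrals below converge and the integration by parts is justified.

*The scalar equation.* Let $H$ be given by Proposition 4.1 and set
$$\mathcal E=\int\tau^2\phi^{N-1}|v|\,H.$$
The function $y=v/\eta$ satisfies $Py=2\eta^{-1}\phi^{-N-1}\langle\sigma,\dot\sigma+L\xi\rangle$. Let $z=\theta\,T(H\operatorname{sign}v)$. By Proposition 4.1(c), $|z|\lesssim\theta H$. Since $P$ is symmetric for $\eta^2d\mu$,
$$(N-2)b\,\mathcal E=\int(Pz)\,y\,\eta^2=\int z\,(Py)\,\eta^2\lesssim\int\tau FH\,(|\dot\sigma|+|L\xi|). \tag{5.2}$$

*The vector equation.* Let $U=|\xi|+|\nabla\xi|$. We use the pointwise estimate of Lemma 3.2, Fubini's theorem, and Proposition 4.1(a) and (b). Together with the integral estimate of Lemma 3.2 and $H\ge1$, they give
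$$\int\tau FH|L\xi|\lesssim\int\tau H|\Delta_L\xi|+\int\tau U\lesssim\int\tau H|\Delta_L\xi|\lesssim\epsilon\,\mathcal E.$$
For $\epsilon_0$ small, this term is absorbed in (5.2).

*The source term.* By Proposition 4.1(a) and the Cauchy–Schwarz inequality,
$$\int\tau FH|\dot\sigma|\lesssim\int_M\Big(\int_{B(x,1)}\tau FH|\dot\sigma|\Big)d\mu(x)\lesssim\int_M\|\tau\dot\sigma\|_{L^2(B(x,1))}\,d\mu(x).$$
Since $H\ge1$, the estimate follows. If $\dot\sigma=0$, then $v=0$, and $\xi=0$ by (F1). ∎

## 6. End of the proof of Theorem 2.2

Fix $\sigma_0$. Let $\mathcal S$ be the set of $(t,\phi,\psi)\in[0,1]\times X^{2,p}_+\times X^{2,p}_\delta$ solving $(S_t)$.

**Step 1: $\mathcal S$ is compact.** We have $|\Delta_L\psi|\lesssim\epsilon\,\tau^{1-n}\sup\theta^N$. Lemmas 3.1 and 3.3 give
$$\sup\theta^N\lesssim1+\|\tau^{n-1}\sigma_0\|_{L^\infty}+\epsilon\sup\theta^N.$$
For $\epsilon_0$ small, $\phi$ is therefore bounded above on $\mathcal S$. It is bounded away from zero by Lemma 3.3. By (F1), $\psi$ is bounded in $X^{2,p}_\delta$.

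We conclude as in [GS, Section 4]. Given a sequence in $\mathcal S$, (F2) provides a subsequence along which $t$ converges and $L\psi$ converges uniformly. Then $\phi$ converges uniformly by (F4), and in $X^{2,p}_0$ by (2.1). Finally, $\psi$ converges in $X^{2,p}_\delta$ by (F1).

**Step 2: all solutions are non-degenerate.** The system $(S_t)$ is the zero set of a real analytic map of $(t,\sigma_0,\phi,\psi)$ with values in $X^{0,p}_0\times X^{0,p}_\delta$. At a solution, its differential in $(\phi,\psi)$ is the sum of
$$(v,\xi)\mapsto\big(a(-\Delta+n)v,\ \Delta_L\xi-t(n-1)N\phi^{N-1}v\,d\tau\big)$$
and
$$(v,\xi)\mapsto\big((\mathcal V-an)v-2\phi^{-N-1}\langle\sigma,L\xi\rangle,\ 0\big).$$
The first operator is triangular, and is an isomorphism on $X^{2,p}_0\times X^{2,p}_\delta$ by (F1). The second is compact, because its coefficients tend to zero at infinity. So the differential is Fredholm of index zero. By Proposition 5.1 it is injective, hence an isomorphism.

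**Step 3: counting.** By Step 2 and the implicit function theorem, the projection $\mathcal S\to[0,1]$ is a local homeomorphism. By Step 1 it is proper. Hence the number of solutions of $(S_t)$ is finite and independent of $t$.

At $t=0$ we have $\psi=0$, and $\phi$ exists and is unique by (F4). Thus $(S_1)$, which is (2.1)–(2.2), has exactly one solution.

**Step 4: the remaining assertions.** The decay of $\phi-\phi_*$ is Lemma 3.4. Analyticity follows from Step 2 and the analytic implicit function theorem.

For (2.4) we may assume $s<n$. For $r\in[1,2]$, let $\phi_r$ correspond to the TT-tensor $\sigma_1+(r-1)(\sigma_2-\sigma_1)$. Then $v_r=\partial_r\phi_r$ solves (5.1) with $t=1$ and $\dot\sigma=\sigma_2-\sigma_1$. Moreover,
$$|\phi_2^N-\phi_1^N|\le N\int_1^2\phi_r^{N-1}|v_r|\,dr.$$
The constant in Proposition 5.1 does not depend on $r$, so (2.4) follows. ∎

## 7. Closed manifolds

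**Theorem 7.1.** *Let $(M,g)$ be a smooth closed connected manifold of dimension $n\ge3$, with negative Yamabe invariant and no non-zero conformal Killing field. There are $\epsilon_0,C>0$, depending only on $(M,g)$, with the following property.*

*Let $\tau>0$ be Lipschitz with $\|d\tau/\tau\|_{L^\infty}\le\epsilon_0$, and let $p>n$. For every TT-tensor $\sigma_0\in W^{1,p}$, the system (2.1)–(2.2) has exactly one solution in $W^{2,p}\times W^{2,p}$ with $\phi>0$. It depends analytically on $\sigma_0$, and*
$$\|\tau^2(\phi_1^N-\phi_2^N)\|_{L^1}\le C\,\|\tau(\sigma_1-\sigma_2)\|_{L^2}$$
*whenever $\phi_1,\phi_2$ correspond to $\sigma_1,\sigma_2$.*

*Proof.* Replace $X^{k,p}_\delta$ by $W^{k,p}$ and Möbius charts by a finite atlas. Fact (F1) holds because there is no conformal Killing field, and (F2) is Rellich's theorem. Since the Yamabe invariant is negative, there is a conformal metric $\phi_*^{N-2}g$ with scalar curvature $-b$, which replaces (F3). Fact (F4) is classical for $\tau>0$ and negative Yamabe invariant, see [Ma1]. Lemma 2.1 is the usual maximum principle.

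Lemma 3.4 was used only for integrability at infinity, for the decay of $\phi-\phi_*$, and for the Fredholm property. The first two points do not arise here, and the third is standard on a closed manifold. The rest of Sections 3–6 is unchanged. ∎

## Appendix A. A pointwise estimate for the vector Laplacian

**Lemma A.1.** *Let $\xi\in W^{2,p}_{loc}$ with $p>n$, let $U=|\xi|+|\nabla\xi|$, and let $0<r\le1$. Then*
$$U(x)\lesssim\int_{B(x,r)}d(x,\cdot)^{1-n}\big(|\Delta_L\xi|+U\big)+r^{-n-1}\int_{B(x,r)}|\xi|. \tag{A.1}$$

*Proof.* In a chart around $x$, write $\Delta_L=a^{ij}\partial_i\partial_j+B$. The matrices $a^{ij}$ are uniformly Lipschitz, and $B$ is a first order operator with uniformly bounded coefficients.

The frozen operator $\Delta_x=a^{ij}(x)\partial_i\partial_j$ is a Lamé operator. Its fundamental matrix $\mathsf E$ satisfies $|\partial^k\mathsf E(z)|\lesssim|z|^{2-n-k}$.

Let $\chi$ be a cut-off function supported in $B(x,r)$, equal to $1$ on $B(x,cr)$, with $|\partial^k\chi|\lesssim r^{-k}$. Then $\chi\xi=\mathsf E*\Delta_x(\chi\xi)$. Since $p>n$, this identity can be differentiated once at $x$. We have
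$$\Delta_x(\chi\xi)=\chi(\Delta_L\xi-B\xi)+\chi\,\big(a^{ij}(x)-a^{ij}\big)\partial_i\partial_j\xi+[\Delta_x,\chi]\xi.$$

The first term contributes the first integral in (A.1). In the second term, integrate by parts once. Since $|a^{ij}(x)-a^{ij}(y)|\lesssim|x-y|$, there is no boundary term at $x$, and the kernel acting on $\partial\xi$ is $\lesssim|x-y|^{1-n}$. The commutator is supported where $|x-y|\approx r$. Moving its derivatives off $\xi$ gives the last term of (A.1). ∎

## References

[AC] L. Andersson, P. T. Chruściel, *Solutions of the constraint equations in general relativity satisfying "hyperboloidal boundary conditions"*, Dissertationes Math. 355 (1996).

[ACI] P. T. Allen, A. Clausen, J. Isenberg, *Near-constant mean curvature solutions of the Einstein constraint equations with non-negative Yamabe metrics*, Class. Quantum Grav. 25 (2008), arXiv:0710.0725.

[AH] D. R. Adams, L. I. Hedberg, *Function spaces and potential theory*, Springer, 1996.

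[CG] A. Coudray, R. Gicquaud, *A new approach towards the construction of initial data in general relativity with positive Yamabe invariant and arbitrary mean curvature*, arXiv:2603.21214.

[CN] P. Castillon, T. C. Nguyen, *Spherically symmetric solutions to the Einstein-scalar field conformal constraint equations*, arXiv:2602.20099.

[DGH] M. Dahl, R. Gicquaud, E. Humbert, *A limit equation associated to the solvability of the vacuum Einstein constraint equations by using the conformal method*, Duke Math. J. 161 (2012).

[FV] M. Frazier, I. Verbitsky, *Positive solutions to Schrödinger's equation and the exponential integrability of the balayage*, Ann. Inst. Fourier 67 (2017).

[Gi1] R. Gicquaud, *De l'équation de prescription de courbure scalaire aux équations de contrainte en relativité générale sur une variété asymptotiquement hyperbolique*, J. Math. Pures Appl. 94 (2010).

[Gi2] R. Gicquaud, *What uniqueness for the Holst–Nagy–Tsogtgerel–Maxwell solutions to the Einstein conformal constraint equations?*, arXiv:2401.07225.

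[GS] R. Gicquaud, A. Sakovich, *A large class of non constant mean curvature solutions of the Einstein constraint equations on an asymptotically hyperbolic manifold*, Comm. Math. Phys. 310 (2012), arXiv:1012.2246.

[GT] D. Gilbarg, N. Trudinger, *Elliptic partial differential equations of second order*, Springer, 2001.

[IM] J. Isenberg, V. Moncrief, *A set of nonconstant mean curvature solutions of the Einstein constraint equations on closed manifolds*, Class. Quantum Grav. 13 (1996).

[IP] J. Isenberg, J. Park, *Asymptotically hyperbolic non-constant mean curvature solutions of the Einstein constraint equations*, Class. Quantum Grav. 14 (1997), arXiv:gr-qc/9610027.

[Is] J. Isenberg, *Constant mean curvature solutions of the Einstein constraint equations on closed manifolds*, Class. Quantum Grav. 12 (1995).

[Ke] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957).

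[Le] J. M. Lee, *Fredholm operators and Einstein metrics on conformally compact manifolds*, Mem. Amer. Math. Soc. 183 (2006).

[LSW] W. Littman, G. Stampacchia, H. Weinberger, *Regular points for elliptic equations with discontinuous coefficients*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[Ma1] D. Maxwell, *A class of solutions of the vacuum Einstein constraint equations with freely specified mean curvature*, Math. Res. Lett. 16 (2009).

[Ma2] D. Maxwell, *A model problem for conformal parameterizations of the Einstein constraint equations*, Comm. Math. Phys. 302 (2011).

[MV] V. Maz'ya, I. Verbitsky, *Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers*, Ark. Mat. 33 (1995).

[Ng] T. C. Nguyen, *Nonexistence and nonuniqueness results for solutions to the vacuum Einstein conformal constraint equations*, Comm. Anal. Geom. 26 (2018).

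[Os] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957).
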